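\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\XX}{\mathcal X}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\PPPP}{\mathfrak P}
\newcommand{\LLLL}{\mathfrak L}
\newcommand{\ppP}{\mathsf P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bI}{\bm I}
\newcommand{\bl}{\bm\lambda}
\newcommand{\bz}{\bm\zeta}
\newcommand{\bff}{\bm f}
\newcommand{\bgg}{\bm g}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\diver}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
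\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A direct proof of level-3 large deviations for the white-forced
2D Navier--Stokes system in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zhao's level-2 and level-3 large deviations principles
for the 2D Navier--Stokes system with non-degenerate white-in-time noise in a
bounded domain, including the uniformity in the initial law and both
Donsker--Varadhan formulas. The lower bound is reduced to the law of large numbers
for independent pieces of trajectories. A finite-dimensional feedback glues these
pieces into a single solution, at a cost per piece that does not depend on its
length. We use neither Kifer's criterion nor a multiplicative ergodic theorem, and
only $L^2$ energy estimates are needed. As a result, the regularity assumptions on
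the force are weakened.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the large deviations principle (LDP) of
Donsker--Varadhan type for the randomly forced Navier--Stokes system in a smooth
bounded domain $D\subset\R^2$:
\begin{equation}\label{NS0}
\begin{cases}
\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=h+\eta,\\
\diver u=0,\qquad u|_{\partial D}=0.
\end{cases}
\end{equation}
The value of $\nu>0$ affects only the constants, so we take $\nu=1$. Let $H$ be the
space of divergence-free fields in $L^2(D;\R^2)$ with zero normal component on
$\partial D$, and let $\Pi$ be the orthogonal projection onto $H$. With
$L:=-\Pi\Delta$, $B(u,v):=\Pi(u\cdot\nabla)v$, and $B(u):=B(u,u)$, the system becomes
\begin{equation}\label{NS}
\partial_tu+Lu+B(u)=h+\eta,\qquad
\eta=\partial_tW,\qquad W(t):=\sum_{j\ge1}b_j\beta_j(t)e_j.
\end{equation}
Here $\{e_j\}$ is an orthonormal eigenbasis of $L$ with eigenvalues
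$0<\alpha_1\le\alpha_2\le\ldots$, and $\{\beta_j\}$ are independent standard Brownian
motions. Our standing assumption is
\begin{equation}\label{H}
h\in H,\qquad b_j>0\ \text{ for all }j\ge1,\qquad
\BB_0:=\sum_{j\ge1}b_j^2<\infty.
\end{equation}

\subsection{Main results}

Put $X:=C([0,\infty);H)$, with the topology of locally uniform convergence, and
$X^T:=C([0,T];H)$. We write $\Pb_y$ for the law on $X$ of the solution issued from
$y\in H$, and set $\Pb_\sigma:=\int\Pb_y\,\sigma(\mathrm dy)$ and
$\PPPP_tf(y):=\E_yf(u_t)$. The shifts on $X$ are $\theta_su:=u(s+\cdot)$. We study the
empirical measures
\[
\zeta_t:=\frac1t\int_0^t\delta_{u_s}\dd s,\qquad
\bz^T_t:=\frac1t\int_0^t\delta_{u_{[s,s+T]}}\dd s,\qquad
\bz_t:=\frac1t\int_0^t\delta_{\theta_su}\dd s,
\]
which take values in $\PP(H)$, $\PP(X^T)$, and $\PP(X)$, respectively. All spaces of
probability measures carry the weak topology. The initial law ranges over
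\[
\Lambda(\gamma,M):=\Big\{\sigma\in\PP(H)\ \Big|\
\int_He^{\gamma\|y\|^2}\sigma(\mathrm dy)\le M\Big\},\qquad \gamma>0,\ M\ge1
\]
(for $M<1$ this set is empty). We say that a family $\{\xi_t\}_{t>0}$ satisfies the
\emph{uniform LDP} with a rate function $J$ if, for all $\gamma$ and $M$, all closed
sets $F$, and all open sets $G$,
\begin{align}
\limsup_{t\to\infty}\frac1t\log\sup_{\sigma\in\Lambda(\gamma,M)}
\Pb_\sigma\{\xi_t\in F\}&\le-\inf_FJ,\label{UB}\\
\liminf_{t\to\infty}\frac1t\log\inf_{\sigma\in\Lambda(\gamma,M)}
\Pb_\sigma\{\xi_t\in G\}&\ge-\inf_GJ.\label{LB}
\end{align}
In particular, $J$ does not depend on $\gamma$ and $M$. It is called \emph{good} if its
sublevel sets are compact.

The three theorems below are due to Zhao \cite[Theorems 1.1--1.3]{Zha25}, who assumes
in addition that $h\in H_0^1$ and $\sum_j\alpha_jb_j^2<\infty$. For the first one, let
$\DD(\LLLL)$ be the set of $f\in C_b(H)$ for which there is a function
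$\LLLL f\in C_b(H)$ such that, pointwise on $H$,
\begin{equation}\label{domain}
\PPPP_tf-f=\int_0^t\PPPP_s\LLLL f\dd s,\qquad t\ge0.
\end{equation}

\begin{theorem}\label{MT1}
Under \eqref{H}, the family $\{\zeta_t\}_{t>0}$ satisfies the uniform LDP with the good
rate function
\begin{equation}\label{DV2}
I(\lambda)=\sup\Big\{\int_H\frac{-\LLLL f}{f}\dd\lambda\ \Big|\
f\in\DD(\LLLL),\ \inf_Hf>0\Big\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{MT2}
Under \eqref{H}, for every $T>0$ the family $\{\bz_t^T\}_{t>0}$ satisfies the uniform LDP
with a good rate function $I_T:\PP(X^T)\to[0,\infty]$.
\end{theorem}

Both will be deduced from the level-3 result. Let $\PP_s(X)$ be the set of
shift-invariant measures on $X$. We identify $\bl\in\PP_s(X)$ with its stationary
extension to $C(\R;H)$, and denote by $\bl^1(u_{(-\infty,0]},\cdot)$ the conditional law
of $u_{[0,1]}$ given $u_{(-\infty,0]}$. The law of $u_{[0,1]}$ under $\Pb_y$ is denoted
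by $\Pb_y^1$, and $\ent$ is the relative entropy.

\begin{theorem}\label{MT3}
Under \eqref{H}, the family $\{\bz_t\}_{t>0}$ satisfies the uniform LDP with the good
rate function
\begin{equation}\label{DV3}
\bI(\bl)=\begin{cases}
\displaystyle\int\ent\big(\bl^1(u_{(-\infty,0]},\cdot)\,\big|\,\Pb^1_{u(0)}\big)\,
\bl(\mathrm du)&\text{if }\bl\in\PP_s(X),\\[1ex]
+\infty&\text{otherwise}.
\end{cases}
\end{equation}
\end{theorem}

\subsection{Literature review and scheme of the proof}

The theory goes back to Donsker and Varadhan \cite{DV75,DV83}; see also
\cite{DS89,DZ10}. Their lower bound requires transition densities. For the
Navier--Stokes system with spatially rough noise, Gourcy \cite{Gou07} used instead
the strong Feller property, through a criterion of Wu \cite{Wu01}. For smooth
noise, Jak\v si\'c, Nersesyan, Pillet, and Shirikyan \cite{JNPS15,JNPS18,JNPS21}
developed another method, in which Kifer's criterion \cite{Kif90} is verified by
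proving a multiplicative ergodic theorem for Feynman--Kac semigroups. It was carried
over to white noise in \cite{MN18,Ner19,NPX23}, and it is also the method of the
recent paper \cite{WHZ26}.

The closest work is \cite{Zha25}, which contains the only proof of
Theorem~\ref{MT3} that we know. It starts at level~2, passes to periodized
trajectories in the Skorokhod space to get exponential tightness, proves a
multiplicative ergodic theorem on each $X^T$, and takes a projective limit. On the
way, both Kifer's criterion and the abstract ergodic theorem have to be
strengthened, because the $H^1$-norm is only known to have doubly logarithmic moments.

We work at level~3 from the start, and we use no result of \cite{Zha25}. The main
point is the lower bound near a stationary measure $\bl$ with one-time marginal $\mu$.
Suppose that, every $T$ units of time, we discard the current state and restart the
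system from a fresh sample of $\mu$. The resulting pieces of trajectory are
independent and identically distributed. By the usual change of measure, $n$ of them
look like samples of $\bl$ with probability at least about $e^{-nT\bI(\bl)}$. A genuine
solution cannot be restarted. However, a feedback on finitely many modes makes it
approach each new piece exponentially fast, and so the Girsanov cost of one piece is
bounded \emph{independently of $T$}. The total cost is $O(n)$, which is negligible
compared with $nT$ when $T$ is large. This proves the lower bound directly with the
rate function \eqref{DV3}. The measure $\bl$ need not be ergodic, and no irreducibility
or recurrence estimate is required.

For exponential tightness, we construct a functional on trajectories that has
compact sublevel sets and satisfies an exponential moment bound. It is built from
compact sets given by Prokhorov's theorem rather than from a norm, which is why no
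higher-order estimate is needed. The upper bound is then classical. Finally,
\eqref{DV2} follows by testing with time averages of the Feynman--Kac expectation.
These are bounded, so no eigenfunctions or weighted spaces appear.

The ingredients have the following origins. The contraction produced by controlling
the low modes is the Foias--Prodi estimate \cite{FP67}. Its use with Girsanov's theorem
is standard in the ergodic theory of SPDEs \cite{EMS01,Hai02,KS12,BKS20}, and we take
the linear feedback with a stopping time from \cite{GMR17}. Related couplings give
the uniform Feller property in \cite{Ner19,Zha25}, and feedback is used to track paths
in the small-noise problem in \cite{LLSW26}. Applying H\"older's inequality to the
Girsanov density comes from the proofs of Harnack inequalities \cite{ATW06}; see
\cite{BWY19} for asymptotic log-Harnack inequalities. Gluing pieces of trajectories
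is a familiar way to get lower bounds under specification or decoupling hypotheses
\cite{EKW94,CJPS19,Dau26}. The upper bound, the content of Appendix~\ref{AppB}, and the
use of the Feller property to produce compact sets of paths go back to \cite{DV83} and
also appear in \cite{Zha25}. Time integrals of Feynman--Kac expectations are classical
test functions; cf.\ \cite[Section 4.2]{DS89}. Our contribution is the comparison with
the restarted system, Proposition~\ref{glue}, and the resulting proof.

\begin{remark}
The number of controlled modes depends on $\bl$ and on the accuracy required. This is
why all the $b_j$ must be non-zero, and the argument does not cover the degenerate noise
of \cite{NPX23}. It also does not give the multiplicative ergodic theorem that is
proved in \cite{Zha25} as an intermediate step.
\end{remark}

\subsection*{Structure of the paper}

Section~\ref{S2} establishes exponential tightness, and Section~\ref{S3} the gluing
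inequality. Theorem~\ref{MT3} is proved in Section~\ref{S4}, and Theorems~\ref{MT1}
and~\ref{MT2} in Section~\ref{S5}. Two short appendices contain the energy estimates
and the properties of the entropy that we use.

\subsection*{Notation}

\begin{itemize}
\item The norm and inner product of $H$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We
put $U:=H_0^1\cap H$, $\|u\|_1:=\|\nabla u\|$ for $u\in U$, and $\|u\|_1:=+\infty$ for
$u\in H\setminus U$. The sets $\{\|u\|_1\le r\}$ are compact in $H$. The orthogonal
projection onto the span of $e_1,\ldots,e_N$ is $\ppP_N$, with the conventions
$\ppP_0:=0$ and $\alpha_0:=0$.
\item Paths are written as $u_t$ or $u(t)$, and $X^T$ carries the supremum norm. A
function on $X^T$ is also regarded as a function of longer paths, by restriction to
$[0,T]$. For $\bl\in\PP(X)$, the law of $u_{[0,T]}$ is $\bl^T$; likewise for $\Pb_\sigma^T$.
\item We write $\langle f,\mu\rangle:=\int f\dd\mu$. The relative entropy is
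\begin{equation}\label{ent}
\ent(\mu_1|\mu_2):=\sup_\Psi\big(\langle\Psi,\mu_1\rangle
-\log\langle e^\Psi,\mu_2\rangle\big),
\end{equation}
the supremum being over bounded measurable $\Psi$. It equals
$\langle\log\rho,\mu_1\rangle$ if $\mu_1=\rho\mu_2$, and $+\infty$ if $\mu_1$ is not
absolutely continuous with respect to $\mu_2$.
\item The constants $\kappa_0,C_0,c_0$ are those of Appendix~\ref{AppA}. The parameters
$\gamma>0$ and $M\ge1$ are arbitrary and fixed in Sections~\ref{S2}--\ref{S4}.
\end{itemize}

\section{Exponential tightness}\label{S2}

\begin{proposition}\label{tight}
For any $a>0$, there is a compact set $\KK_a\subset\PP(X)$ such that
\[
\limsup_{t\to\infty}\frac1t\log\sup_{\sigma\in\Lambda(\gamma,M)}
\Pb_\sigma\{\bz_t\notin\KK_a\}\le-a.
\]
\end{proposition}

\begin{proof}
\textit{Step 1: A functional on $X^1$.} The map $y\mapsto\Pb_y^1$ is continuous by
Lemma~\ref{FP}, so the family $\{\Pb^1_y\mid\|y\|_1^2\le m\}$ is compact for each integer
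$m\ge1$. By Prokhorov's theorem, there are compact sets
$K_1\subset K_2\subset\ldots\subset X^1$ such that
\[
\Pb_y^1(K_m^c)\le e^{-2m}\qquad\text{whenever }\|y\|_1^2\le m.
\]
Define $\Phi(u):=\inf\{m\ge1\mid u\in K_m\}\in[1,\infty]$. Its sublevel sets are compact.
For $y\in U$ and $m_0:=\lfloor\|y\|_1^2\rfloor+1$, we have $\Phi<\infty$ almost surely
under $\Pb_y$, and
\[
\E_ye^{\Phi}\le e^{m_0}+\sum_{m\ge m_0}e^{m+1}e^{-2m}\le e^{m_0}+2\le e^{\|y\|_1^2+2}.
\]
Put $\Psi(u):=(\Phi(u)-\|u_0\|_1^2)^+$ if $u_0\in U$, and $\Psi(u):=0$ otherwise. Then
\[
\Phi(u)\le\Psi(u)+\|u_0\|_1^2,\qquad\E_ye^\Psi\le1+e^2\le e^3\quad\text{for all }y\in H.
\]

\noindent\textit{Step 2: Exponential moment.} Let
$\kappa:=\min\{\kappa_0,\gamma,(3+C_0)^{-1}\}$, let $\sigma\in\Lambda(\gamma,M)$, and let
$k\ge1$ be an integer. Lemma~\ref{blocks} with Jensen's inequality, and
Lemma~\ref{energy}, give respectively
\[
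\E_\sigma\exp\Big(\kappa\int_0^k\Psi(\theta_su)\dd s\Big)\le e^{3\kappa k},\qquad
\E_\sigma\exp\Big(\kappa\int_0^k\|u_s\|_1^2\dd s\Big)\le Me^{C_0\kappa k}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{expPhi}
\E_\sigma\exp\Big(\frac\kappa2\int_0^k\Phi(\theta_su)\dd s\Big)\le\sqrt M\,e^{k/2}.
\end{equation}

\noindent\textit{Step 3: Full trajectories.} The function
$\bm\Phi:=\sum_{j\ge0}2^{-j-1}\,\Phi\circ\theta_j$ is lower semi-continuous on $X$. A bound
on $\bm\Phi(u)$ confines each piece $u_{[j,j+1]}$ to a compact set, so the sublevel sets
of $\bm\Phi$ are compact. Hence
\[
\KK_a:=\{\bl\in\PP(X)\mid\kappa\langle\bm\Phi,\bl\rangle\le2a+1\}
\]
is closed and tight, and therefore compact. By convexity of the exponential,
\eqref{expPhi} with $k=\lceil t\rceil+j$, and the inequality $\sqrt e<2$,
\[
\E_\sigma\exp\Big(\frac{\kappa t}2\langle\bm\Phi,\bz_t\rangle\Big)
\le\sum_{j\ge0}2^{-j-1}\sqrt M\,e^{(t+1+j)/2}=C\sqrt M\,e^{t/2}
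\]
with an absolute constant $C$. Chebyshev's inequality now yields
$\Pb_\sigma\{\bz_t\notin\KK_a\}\le C\sqrt Me^{-at}$.
\end{proof}

\section{Gluing independent trajectories}\label{S3}

For $R\ge1$ and $T>0$, consider the closed set
\[
\Gamma_{R,T}:=\Big\{u\in X^T\ \Big|\ \|u_0\|\le R,\ \ \|u_T\|\le R,\ \
\int_0^t\|u_s\|_1^2\dd s\le R(1+t)\ \text{ for all }t\le T\Big\}.
\]
Choose $N=N(R)$ such that $\alpha_N\ge c_0R+2$, and set
\[
C_R:=(2R+1)e^{c_0R/2},\qquad K_R:=\alpha_N^2\,C_R^2\,\max_{j\le N}b_j^{-2}.
\]
These constants do not depend on $T$. We say that a path $v\in X^{nT}$ \emph{shadows}
$(u^0,\ldots,u^{n-1})\in(X^T)^n$ if
\begin{equation}\label{shadow}
\|v_{kT+s}-u^k_s\|\le C_Re^{-s}\qquad\text{for }0\le k<n,\ \ 0\le s\le T.
\end{equation}

\begin{proposition}\label{glue}
Let $R\ge1$, $T\ge\log C_R$, and $n\ge1$. Let $S\subset(\Gamma_{R,T})^n$ and
$A\subset X^{nT}$ be Borel sets such that $A$ contains every path that shadows an element
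of $S$. Then, for any $\mu\in\PP(H)$, $\epsilon\in(0,1]$, and $x\in H$ with $\|x\|\le R$,
\[
\Pb_x^{nT}(A)\ge e^{-nK_R/\epsilon}\,\big[(\Pb_\mu^T)^{\otimes n}(S)\big]^{1+\epsilon}.
\]
\end{proposition}

\begin{proof}
\textit{Step 1: The restarted and the controlled processes.} We work on a filtered
probability space $(\Omega,\mathscr F,\mathscr F_t,\Pb)$ that carries the Brownian motions
$\beta_j$ and independent $\mathscr F_0$-measurable variables $y_0,\ldots,y_{n-1}$ with
law $\mu$. Let $u^k$ be the solution of \eqref{NS} on $[0,T]$ issued from $y_k$ and
driven by $W(kT+\cdot)-W(kT)$. The paths $u^k$ are independent with law $\Pb_\mu^T$.
Thus the event $\Omega_S:=\{(u^0,\ldots,u^{n-1})\in S\}$ has probability
$(\Pb_\mu^T)^{\otimes n}(S)$.

Set $v_0:=x$ and, successively for $k=0,\ldots,n-1$,
\[
v_{kT+s}:=u^k_s+w^k_s,\qquad0\le s\le T,
\]
where $w^k$ solves the feedback equation \eqref{diff} with $u=u^k$ and
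$w_0^k=v_{kT}-y_k$. Adding the equations for $u^k$ and $w^k$, we see that the continuous
adapted process $v$ satisfies
\begin{equation}\label{controlled}
\partial_tv+Lv+B(v)=h+\eta+\sum_{j\le N}b_j\psi_je_j,\qquad
\psi_j(kT+s):=-\frac{\alpha_N}{2b_j}\langle w_s^k,e_j\rangle\quad(0\le s<T).
\end{equation}

\noindent\textit{Step 2: Shadowing and its cost.} Suppose that $\Omega_S$ occurs and that
$\|v_{kT}\|\le R+1$, as is the case for $k=0$. Then $\|w_0^k\|\le2R+1$. Since
$u^k\in\Gamma_{R,T}$, Lemma~\ref{FP} gives
\[
\|w_s^k\|^2\le(2R+1)^2\exp\big(-\alpha_Ns+c_0R(1+s)\big)\le C_R^2e^{-2s},\qquad0\le s\le T.
\]
In particular, $\|v_{(k+1)T}\|\le R+C_Re^{-T}\le R+1$. By induction, \eqref{shadow} holds.
Writing $\psi:=(\psi_1,\ldots,\psi_N)$, we conclude that
\begin{equation}\label{cost}
v\in A\quad\text{and}\quad\int_0^{nT}|\psi|^2\dd t<nK_R\qquad\text{on }\Omega_S.
\end{equation}

\noindent\textit{Step 3: Change of measure.} Let $\tau$ be the first time at which
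$\int_0^t|\psi|^2\dd s=nK_R$, with $\tau:=nT$ if this does not happen on $[0,nT]$. Put
\[
Z:=\exp\Big(-\sum_{j\le N}\int_0^\tau\psi_j\dd\beta_j-\frac12\int_0^\tau|\psi|^2\dd t\Big).
\]
Novikov's condition holds because $\int_0^\tau|\psi|^2\dd t\le nK_R$. By Girsanov's theorem,
the processes $\tilde\beta_j(t):=\beta_j(t)+\int_0^{t\wedge\tau}\psi_j\dd s$, where
$\psi_j:=0$ for $j>N$, are independent Brownian motions under $\tilde\Pb:=Z\Pb$. The
solution $\tilde v$ of \eqref{NS} issued from $x$ and driven by $\{\tilde\beta_j\}$
therefore has law $\Pb_x^{nT}$ under $\tilde\Pb$.

On $\Omega_S$ we have $\tau=nT$ by \eqref{cost}. There, $v$ and $\tilde v$ solve the same
equation \eqref{controlled}, so they coincide almost surely by Lemma~\ref{FP} with $N=0$.
Using \eqref{cost} again, we get
\[
\tilde\Pb(\Omega_S)\le\Pb_x^{nT}(A).
\]
Next, $Z^{-1/\epsilon}$ is the terminal value of an exponential martingale multiplied by
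$\exp\big(\frac12(\epsilon^{-1}+\epsilon^{-2})\int_0^\tau|\psi|^2\dd t\big)$, so
$\E Z^{-1/\epsilon}\le e^{nK_R/\epsilon^2}$. H\"older's inequality gives
\[
\Pb(\Omega_S)^{1+\epsilon}\le\E\big(Z\,\mathbb I_{\Omega_S}\big)\,
\big(\E Z^{-1/\epsilon}\big)^\epsilon\le\Pb_x^{nT}(A)\,e^{nK_R/\epsilon}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{MT3}}\label{S4}

\subsection{LD lower bound}

Let $G\subset\PP(X)$ be open, and let $\bl\in G$ satisfy $\bI(\bl)<\infty$. Then $\bl$ is
shift-invariant, and we denote by $\mu$ the law of $u_0$ under $\bl$. To prove
\eqref{LB}, it suffices to show that
\begin{equation}\label{goal}
\liminf_{t\to\infty}\frac1t\log\inf_{\sigma\in\Lambda(\gamma,M)}
\Pb_\sigma\{\bz_t\in G\}\ge-\bI(\bl).
\end{equation}

\noindent\textit{Step 1: Reduction to finitely many observables.} The topology of $X$ is
given by the metric $\sup_{t\ge0}\min\{e^{-t},\|u_t-v_t\|\}$, and bounded Lipschitz
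functions generate the weak topology of $\PP(X)$. Such a function changes by
$O(e^{-\ell})$, uniformly in $u$, when the path $u$ is stopped at time $\ell$. Hence, after
rescaling, we can find $\ell\ge1$, $\delta\in(0,1)$, and a $1$-Lipschitz map
$\bff:X^\ell\to\R^d$ with $|\bff|\le1$ such that, for $\bl'\in\PP(X)$,
\begin{equation}\label{nbhd}
|\langle\bff,\bl'\rangle-\langle\bff,\bl\rangle|<\delta\quad\Longrightarrow\quad\bl'\in G.
\end{equation}
Fix $\epsilon\in(0,\delta/4)$.

\medskip
\noindent\textit{Step 2: Choice of $R$.} We first check that
$\int\|y\|_1^2\,\mu(\mathrm dy)<\infty$. Let $V_m(y):=\kappa_0\min\{\|y\|_1^2,m\}$. We apply
\eqref{entineq} to $\Psi=\int_0^nV_m(u_s)\dd s$ and use Lemma~\ref{energy}:
\[
\langle V_m,\mu\rangle\le\bI(\bl)+\int_H\frac1n\log\E_ye^\Psi\,\mu(\mathrm dy)
\le\bI(\bl)+\kappa_0\int_H\min\Big\{m,\ C_0+\frac{\|y\|^2}n\Big\}\,\mu(\mathrm dy).
\]
Letting $n\to\infty$ and then $m\to\infty$, we obtain
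$\int\|y\|_1^2\,\mu(\mathrm dy)\le C_0+\bI(\bl)/\kappa_0$.

Thus $\int_0^1\|u_s\|_1^2\dd s$ is $\bl$-integrable. By Birkhoff's theorem for the
measure-preserving map $\theta_1$, its ergodic averages converge almost surely to a
finite, possibly random, limit. Consequently,
\[
\sup_{t\ge0}\frac1{1+t}\int_0^t\|u_s\|_1^2\dd s<\infty\qquad\bl\text{-almost surely}.
\]
Since $u_0$ and $u_T$ both have law $\mu$, we can fix $R\ge1$ so large that
\begin{equation}\label{R}
\bl^T(\Gamma_{R,T})\ge1-\epsilon\quad\text{for all }T>0,\qquad
\sigma\{\|x\|\le R\}\ge\tfrac12\quad\text{for all }\sigma\in\Lambda(\gamma,M).
\end{equation}

\noindent\textit{Step 3: Independent pieces.} Let $T>\max\{\ell,\log C_R\}$ be an integer,
write $\Gamma:=\Gamma_{R,T}$, and define
\[
\bgg(u):=\frac1T\int_0^{T-\ell}\bff(\theta_su)\dd s,\qquad u\in X^T.
\]
Let $\bl_\Gamma:=\bl^T(\,\cdot\,|\,\Gamma)$. By shift-invariance, \eqref{R}, and the bound
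$|\bgg|\le1$,
\begin{equation}\label{mean}
|\langle\bgg,\bl_\Gamma\rangle-\langle\bff,\bl\rangle|\le2\epsilon+\ell/T.
\end{equation}
By Proposition~\ref{entropy}, $\ent(\bl^T|\Pb_\mu^T)\le T\bI(\bl)$. Let $\rho_0$ and $\rho$ be
the densities of $\bl^T$ and $\bl_\Gamma$ with respect to $\Pb_\mu^T$. Since
$\rho_0\log\rho_0\ge-1$ on $\Gamma^c$,
\[
\langle\log\rho,\bl_\Gamma\rangle
=\frac1{\bl^T(\Gamma)}\int_\Gamma\rho_0\log\rho_0\dd\Pb_\mu^T-\log\bl^T(\Gamma)
<\frac{T\bI(\bl)+2}{1-\epsilon}=:\mathcal H.
\]
Consider the set
\[
S_n:=\Big\{(u^0,\ldots,u^{n-1})\in\Gamma^n\ \Big|\
\Big|\frac1n\sum_{k<n}\bgg(u^k)-\langle\bgg,\bl_\Gamma\rangle\Big|\le\epsilon,\ \
\frac1n\sum_{k<n}\log\rho(u^k)\le\mathcal H\Big\}.
\]
The law of large numbers gives $\bl_\Gamma^{\otimes n}(S_n)\to1$. The density of
$\bl_\Gamma^{\otimes n}$ is at most $e^{n\mathcal H}$ on $S_n$, so for large $n$,
\begin{equation}\label{iid}
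(\Pb_\mu^T)^{\otimes n}(S_n)\ge\tfrac12e^{-n\mathcal H}.
\end{equation}

\noindent\textit{Step 4: Gluing.} If $v$ shadows $(u^0,\ldots,u^{n-1})$, then
$|\bgg(\theta_{kT}v)-\bgg(u^k)|\le C_R/T$ for each $k$, because $\bff$ is $1$-Lipschitz. In
view of \eqref{mean}, every path that shadows an element of $S_n$ belongs to
\[
A_n:=\Big\{v\in X^{nT}\ \Big|\
\Big|\frac1n\sum_{k<n}\bgg(\theta_{kT}v)-\langle\bff,\bl\rangle\Big|
\le3\epsilon+\frac{\ell+C_R}T\Big\}.
\]
On the other hand, for any $v\in X$ and $nT\le t<(n+1)T$,
\[
\Big|\frac1t\int_0^t\bff(\theta_sv)\dd s-\frac1n\sum_{k<n}\bgg(\theta_{kT}v)\Big|
\le\frac\ell T+\frac2n.
\]
Take $T$ so large that $(2\ell+C_R)/T<\epsilon$, and let $n:=\lfloor t/T\rfloor$. As
$4\epsilon<\delta$, it follows from \eqref{nbhd} that, for large $t$, the event
$\{u_{[0,nT]}\in A_n\}$ is contained in $\{\bz_t\in G\}$. Proposition~\ref{glue}, together
with \eqref{R} and \eqref{iid}, gives for large $t$
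\[
\inf_{\sigma\in\Lambda(\gamma,M)}\Pb_\sigma\{\bz_t\in G\}
\ge\tfrac12\,e^{-nK_R/\epsilon}\big(\tfrac12e^{-n\mathcal H}\big)^{1+\epsilon}.
\]
The left-hand side of \eqref{goal} is therefore at least
\[
-\frac{K_R}{\epsilon T}-\frac{1+\epsilon}{1-\epsilon}\Big(\bI(\bl)+\frac2T\Big).
\]
Since $R$ does not depend on $T$, we may let $T\to\infty$ and then $\epsilon\to0$. This
proves \eqref{goal}.

\subsection{LD upper bound and goodness of the rate function}

\noindent\textit{Step 1: Local bound.} We claim that if $0<a<\bI(\bl)$, then $\bl$ has an
open neighborhood $O$ such that
\begin{equation}\label{local}
\limsup_{t\to\infty}\frac1t\log\sup_{\sigma\in\PP(H)}\Pb_\sigma\{\bz_t\in O\}\le-a.
\end{equation}
If $\bl\notin\PP_s(X)$, there are $r>0$ and $\Psi\in C_b(X)$ such that the open set
$O:=\{\bl'\mid\langle\Psi\circ\theta_r-\Psi,\bl'\rangle>1\}$ contains $\bl$. Since
$|\langle\Psi\circ\theta_r-\Psi,\bz_t\rangle|\le2r\|\Psi\|_\infty/t$, the event in
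\eqref{local} is empty for large $t$.

If $\bl\in\PP_s(X)$, Proposition~\ref{entropy} provides $n\ge1$ and $\Psi\in\ZZ_n$ such that
$O:=\{\bl'\mid\langle\Psi,\bl'\rangle>na\}$ contains $\bl$. Lemma~\ref{blocks} with $c=0$
and $k=\lceil t/n\rceil$ gives
\[
\Pb_\sigma\{\bz_t\in O\}\le e^{-at}\,
\E_\sigma\exp\Big(\frac1n\int_0^t\Psi(\theta_su)\dd s\Big)\le e^{-at+\|\Psi\|_\infty}.
\]

\noindent\textit{Step 2: Conclusion.} Let $F$ be closed. We may assume that
$\inf_F\bI>0$. Take $0<a<\inf_F\bI$ and cover the compact set $F\cap\KK_a$ by finitely
many neighborhoods satisfying \eqref{local}. By Proposition~\ref{tight}, the left-hand
side of \eqref{UB} is at most $-a$. This proves \eqref{UB}.

Finally, apply the lower bound to the open set $\KK_a^c$. With Proposition~\ref{tight},
it shows that $\bI\ge a$ outside $\KK_a$. Since $\bI$ is lower semi-continuous by
Proposition~\ref{entropy}, its sublevel sets are compact. The proof of
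Theorem~\ref{MT3} is complete.\qed

\section{Proofs of Theorems~\ref{MT1} and~\ref{MT2}}\label{S5}

The measures $\zeta_t$ and $\bz_t^T$ are the images of $\bz_t$ under the continuous affine
maps $\bl\mapsto\bl^0$ and $\bl\mapsto\bl^T$, where $\bl^0$ is the law of $u_0$. Applying
Theorem~\ref{MT3} to preimages of closed and open sets (the contraction principle), we
obtain the uniform LDP for both families, with the good rate functions
\[
I(\lambda):=\inf\{\bI(\bl)\mid\bl^0=\lambda\},\qquad
I_T(\lambda):=\inf\{\bI(\bl)\mid\bl^T=\lambda\}.
\]
This proves Theorem~\ref{MT2}. It remains to show that $I$ equals the right-hand side of
\eqref{DV2}, which we denote by $J$.

\begin{proof}[Proof of \eqref{DV2}]
\textit{Step 1: Duality.} Every Dirac mass $\delta_x$ belongs to some $\Lambda(\gamma,M)$, so
$\zeta_t$ satisfies the LDP under $\Pb_x$ with the good rate function $I$. By Varadhan's
lemma \cite[Theorem 4.3.1]{DZ10}, for all $V\in C_b(H)$ and $x\in H$,
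\begin{equation}\label{pressure}
\lim_{t\to\infty}\frac1t\log\E_x\exp\Big(\int_0^tV(u_s)\dd s\Big)
=\sup_{\lambda\in\PP(H)}\big(\langle V,\lambda\rangle-I(\lambda)\big)=:Q(V).
\end{equation}
The function $I$ is convex because $\bI$ is. Extended by $+\infty$ to all finite signed
measures, it is convex and lower semi-continuous for the topology induced by $C_b(H)$.
Such a function equals its double Legendre transform \cite[Lemma 4.5.8]{DZ10}, that is,
\begin{equation}\label{legendre}
I(\lambda)=\sup_{V\in C_b(H)}\big(\langle V,\lambda\rangle-Q(V)\big).
\end{equation}

\noindent\textit{Step 2: $J\le I$.} Let $f\in\DD(\LLLL)$ with $\inf_Hf>0$, and put
$V:=-\LLLL f/f\in C_b(H)$. By \eqref{domain} and the Markov property,
$\MM_t:=f(u_t)-\int_0^t\LLLL f(u_s)\dd s$ is a continuous martingale. With
$\Xi_t:=\exp\int_0^tV(u_s)\dd s$, the product rule gives
$\mathrm d(\Xi_tf(u_t))=\Xi_t\dd\MM_t$. As $\Xi_tf(u_t)$ is bounded on finite time
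intervals, $\E_x[\Xi_tf(u_t)]=f(x)$. Since $f$ lies between two positive constants,
$Q(V)=0$. By \eqref{legendre}, $\langle-\LLLL f/f,\lambda\rangle\le I(\lambda)$.

\medskip
\noindent\textit{Step 3: $I\le J$.} Fix $V\in C_b(H)$ and define, for $t,r\ge0$,
\[
q_t(x):=\E_x\exp\Big(\int_0^tV(u_s)\dd s\Big),\qquad f_r:=\int_r^{r+1}q_t\dd t.
\]
These functions are bounded, bounded away from zero, and continuous on $H$ by
Lemma~\ref{FP}. By the Markov property at time $s$,
\[
\PPPP_sf_r(x)=\E_x\int_{r+s}^{r+s+1}\exp\Big(\int_s^tV(u_a)\dd a\Big)\dd t.
\]
The expression under the expectation is continuously differentiable in $s$, with a
bounded derivative. Differentiating it and using the Markov property again, we find
\[
\partial_s\PPPP_sf_r=\PPPP_s\big(q_{r+1}-q_r-Vf_r\big).
\]
Hence $f_r\in\DD(\LLLL)$ and $\LLLL f_r=\partial_rf_r-Vf_r$. It follows that
\[
J(\lambda)\ge\big\langle-\LLLL f_r/f_r,\lambda\big\rangle
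=\langle V,\lambda\rangle-\langle\partial_r\log f_r,\lambda\rangle.
\]
Averaging over $r\in[0,t]$, we get
\[
J(\lambda)\ge\langle V,\lambda\rangle-\int_H\frac1t\log\frac{f_t}{f_0}\dd\lambda.
\]
Since $|\log(f_r/q_r)|\le\|V\|_\infty$ and $|\log q_r|\le r\|V\|_\infty$, the integrand is
bounded uniformly in $t\ge1$, and by \eqref{pressure} it converges pointwise to $Q(V)$.
Thus $J(\lambda)\ge\langle V,\lambda\rangle-Q(V)$, and \eqref{legendre} gives $J\ge I$.
\end{proof}

\appendix

\section{A priori estimates}\label{AppA}

We take the following well-posedness theory as known; see \cite[Section 2.4]{KS12} and
\cite[Section 5.1]{LR15}. Let $h\in H$ and $\BB_0<\infty$, and put
$\XX_T:=C([0,T];H)\cap L^2(0,T;U)$. For any $\mathscr F_0$-measurable initial condition in
$H$, equation \eqref{NS} has a unique adapted solution whose paths belong to $\XX_T$ for
all $T$ and satisfy the integrated equation in $U^*$. The solution is a measurable
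function of the initial condition and of $W$. The laws $\Pb_y$ form a Markov family, and
\begin{equation}\label{ito}
\|u_t\|^2+2\int_0^t\|u_s\|_1^2\dd s
=\|u_0\|^2+2\int_0^t\langle h,u_s\rangle\dd s+\BB_0t+\MM_t,
\end{equation}
where $\MM_t:=2\int_0^t\langle u_s,\mathrm dW(s)\rangle$. The two lemmas below are also
standard.

\begin{lemma}\label{energy}
Let $\kappa_0:=\alpha_1/(4\BB_0)$ and $C_0:=\BB_0+2\|h\|^2/\alpha_1$. For
$\kappa\in(0,\kappa_0]$, $y\in H$, and $t\ge0$,
\[
\E_y\exp\Big(\kappa\int_0^t\|u_s\|_1^2\dd s\Big)\le\exp\big(\kappa\|y\|^2+\kappa C_0t\big).
\]
\end{lemma}

\begin{proof}
By Poincar\'e's inequality,
\[
2\langle h,u\rangle\le\frac12\|u\|_1^2+\frac{2\|h\|^2}{\alpha_1},\qquad
\frac\kappa2\langle\MM\rangle_t\le2\kappa\BB_0\int_0^t\|u_s\|^2\dd s
\le\frac12\int_0^t\|u_s\|_1^2\dd s.
\]
Hence \eqref{ito} gives
$\int_0^t\|u_s\|_1^2\dd s\le\|y\|^2+C_0t+\MM_t-\frac\kappa2\langle\MM\rangle_t$. It remains to
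note that $\exp(\kappa\MM_t-\frac{\kappa^2}2\langle\MM\rangle_t)$ is a supermartingale.
\end{proof}

For $u\in\XX_T$, $w_0\in H$, and an integer $N\ge0$, consider the deterministic equation
\begin{equation}\label{diff}
\partial_tw+Lw+B(u+w)-B(u)=-\frac{\alpha_N}2\ppP_Nw,\qquad w(0)=w_0.
\end{equation}
Apart from the bounded linear term on the right, this is the usual 2D Navier--Stokes
system perturbed around $u$. The Galerkin method, with the estimate \eqref{FPineq} below,
gives a unique solution $w\in\XX_T$, and $\partial_tw\in L^2(0,T;U^*)$. Being the limit of
its Galerkin approximations, $w_t$ is a measurable function of $w_0$ and $u_{[0,t]}$.

\begin{lemma}\label{FP}
There is a constant $c_0>0$, depending only on $D$, such that
\[
\|w_t\|^2\le\|w_0\|^2\exp\Big(-\alpha_Nt+c_0\int_0^t\|u_s\|_1^2\dd s\Big),\qquad0\le t\le T.
\]
Moreover, the map $y\mapsto\Pb_y$ is continuous from $H$ to $\PP(X)$.
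\end{lemma}

\begin{proof}
We have $B(u+w)-B(u)=B(u+w,w)+B(w,u)$ and $\langle B(u+w,w),w\rangle=0$. By Ladyzhenskaya's
inequality,
\[
2|\langle B(w,u),w\rangle|\le C\|w\|\,\|w\|_1\|u\|_1\le\|w\|_1^2+c_0\|u\|_1^2\|w\|^2.
\]
Taking the inner product of \eqref{diff} with $2w$, we obtain
\begin{equation}\label{FPineq}
\frac{\mathrm d}{\mathrm dt}\|w\|^2+\|w\|_1^2+\alpha_N\|\ppP_Nw\|^2\le c_0\|u\|_1^2\|w\|^2.
\end{equation}
Since $\|w\|_1^2+\alpha_N\|\ppP_Nw\|^2\ge\alpha_N\|w\|^2$, Gronwall's inequality gives the
estimate.

The difference of two solutions of \eqref{NS} with the same force solves \eqref{diff}
with $N=0$. So, as $y'\to y$, the solution issued from $y'$ converges in $X$, almost
surely, to the one issued from $y$.
\end{proof}

\section{Basic properties of the Donsker--Varadhan entropy}\label{AppB}

The results of this appendix are due to Donsker and Varadhan \cite{DV83}. We give the
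proofs, which use only the Markov property and the continuity of $y\mapsto\Pb_y$. Let us
first recall two facts about relative entropy.
\begin{enumerate}
\item[(E1)] On a Polish space, the supremum in \eqref{ent} may be restricted to bounded
continuous functions. Also, the entropies of the restrictions to an increasing sequence
of $\sigma$-algebras increase to the entropy on the $\sigma$-algebra they generate. In
both cases, it suffices to approximate $\Psi$ in $L^1(\mu_1+\mu_2)$ by uniformly bounded
functions of the smaller class.
\item[(E2)] (Chain rule, \cite[Theorem C.3.1]{DE97}.) If
$\mu_i(\mathrm da,\mathrm db)=m_i(\mathrm da)k_i(a,\mathrm db)$, $i=1,2$, are probability
measures on a product of two Polish spaces, then
\[
\ent(\mu_1|\mu_2)=\ent(m_1|m_2)+\int\ent\big(k_1(a,\cdot)\,|\,k_2(a,\cdot)\big)\,m_1(\mathrm da).
\]
\end{enumerate}
For integers $n\ge1$, let
$\ZZ_n:=\{\Psi\in C_b(X^n)\mid\E_ye^\Psi=1\text{ for all }y\in H\}$.

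\begin{proposition}\label{entropy}
Let $\bl\in\PP_s(X)$, and let $\mu$ be the law of $u_0$ under $\bl$. Then
\begin{equation}\label{supform}
\bI(\bl)=\sup_{n\ge1}\frac1n\ent(\bl^n|\Pb_\mu^n)
=\sup_{n\ge1}\,\sup_{\Psi\in\ZZ_n}\frac1n\langle\Psi,\bl\rangle.
\end{equation}
Moreover, for any bounded Borel function $\Psi$ on $X^n$,
\begin{equation}\label{entineq}
\langle\Psi,\bl\rangle\le n\bI(\bl)+\int_H\log\E_ye^\Psi\,\mu(\mathrm dy).
\end{equation}
The function $\bI$ is convex and lower semi-continuous on $\PP(X)$.
\end{proposition}

\begin{proof}
\textit{Step 1.} Let $\hat\bl$ be the law on $C((-\infty,1];H)$ under which
$u_{(-\infty,0]}$ is distributed as under $\bl$, and the conditional law of $u_{[0,1]}$
given this past is $\Pb^1_{u(0)}$. For $0\le n\le\infty$, let $d_n$ be the entropy of $\bl$
relative to $\hat\bl$ on the $\sigma$-algebra generated by $\{u_s\mid-n\le s\le1\}$. By (E2),
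$d_n$ is the $\bl$-average of the entropy, relative to $\Pb^1_{u(0)}$, of the conditional
law of $u_{[0,1]}$ given $\{u_s\mid-n\le s\le0\}$. In particular, $d_\infty=\bI(\bl)$, and
$d_n\uparrow\bI(\bl)$ by (E1).

Let $s_n:=\ent(\bl^n|\Pb_\mu^n)$, so that $s_0=0$. Split a path on $[0,n+1]$ at time $n$.
By (E2), the Markov property of $\Pb_\mu$, and the shift-invariance of $\bl$, we have
$s_{n+1}=s_n+d_n$. Thus $s_n/n\le\bI(\bl)$ and $s_n/n\to\bI(\bl)$, which is the first equality
in \eqref{supform}.

\medskip
\noindent\textit{Step 2.} For a bounded Borel function $\Psi$ on $X^n$, put
$\bar\Psi(y):=\log\E_ye^\Psi$ and $\Psi'(u):=\Psi(u)-\bar\Psi(u_0)$. Then $\E_ye^{\Psi'}=1$ for
all $y$, so $\langle\Psi',\bl\rangle\le s_n$ by \eqref{ent}. This proves \eqref{entineq}. It
also shows that $\sup_{\ZZ_n}\langle\cdot,\bl\rangle\le s_n$, since $\Psi'=\Psi$ on $\ZZ_n$.
Conversely, if $\Psi$ is continuous, then $\Psi'\in\ZZ_n$ by Lemma~\ref{FP}, and Jensen's
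inequality gives
\[
\langle\Psi,\bl\rangle-\log\E_\mu e^\Psi
=\langle\Psi,\bl\rangle-\log\langle e^{\bar\Psi},\mu\rangle\le\langle\Psi',\bl\rangle.
\]
By (E1), $s_n\le\sup_{\ZZ_n}\langle\cdot,\bl\rangle$, and \eqref{supform} follows.

Thus $\bI$ is a supremum of continuous affine functions on the closed convex set
$\PP_s(X)$ and is infinite outside it. This gives the last assertion.
\end{proof}

\begin{lemma}\label{blocks}
Let $\Psi:X^n\to(-\infty,+\infty]$ be a Borel function that is bounded below and satisfies
$\E_ye^\Psi\le e^c$ for all $y\in H$. Then, for any $\sigma\in\PP(H)$ and any integer $k\ge1$,
\[
\E_\sigma\exp\Big(\frac1n\int_0^{kn}\Psi(\theta_su)\dd s\Big)\le e^{ck}.
\]
\end{lemma}

\begin{proof}
The exponent equals $\frac1n\int_0^n\sum_{j<k}\Psi(\theta_{s+jn}u)\dd s$. By Jensen's
inequality, the expectation is at most
\[
\frac1n\int_0^n\E_\sigma\prod_{j<k}e^{\Psi(\theta_{s+jn}u)}\dd s.
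\]
The Markov property at the times $s+(k-1)n,\ldots,s+n,s$ bounds the integrand by $e^{ck}$.
\end{proof}

\end{document}
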